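# A short proof of the deviation inequality for random matrices with independent columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plan and Vershynin proved that a random matrix with independent, centered, subgaussian unit columns is a near-isometry on every set of small Gaussian complexity. The work in their proof is to show that $\|Ax\|-\|x\|$ has subgaussian increments. We derive this from one self-normalized estimate, proved by Cauchy–Schwarz and Jensen, and from the product rule for differences. The theorem then follows, as in earlier proofs, from Talagrand's comparison inequality. We include a one-page proof of that inequality, so the whole argument uses only elementary facts.

## 1. Introduction

We write $\|\cdot\|$ for the Euclidean norm. For a nonempty set $T\subset\mathbb R^n$ and $g\sim N(0,I_n)$, put

$$
w(T)=\mathbb E\sup_{x\in T}\langle g,x\rangle,\qquad
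\gamma(T)=\mathbb E\sup_{x\in T}|\langle g,x\rangle|,\qquad
\operatorname{rad}(T)=\sup_{x\in T}\|x\|.
$$

For a random variable, $\|\xi\|_{\psi_2}=\inf\{t>0:\mathbb E e^{\xi^2/t^2}\le 2\}$. For a random vector, $\|V\|_{\psi_2}=\sup_{\|\theta\|=1}\|\langle V,\theta\rangle\|_{\psi_2}$.

**Theorem** (Plan–Vershynin [PV, Theorem 1.3]). *Let $A$ be an $m\times n$ matrix whose columns $A_i$ are independent, have mean zero, and satisfy $\|A_i\|=1$ almost surely and $\|A_i\|_{\psi_2}\le K$. Then for every nonempty $T\subset\mathbb R^n$,*

$$
\mathbb E\sup_{x\in T}\big|\|Ax\|-\|x\|\big|\le CK\gamma(T).
$$

*Moreover, for every $u\ge0$, with probability at least $1-2e^{-u^2}$,*

$$
\sup_{x\in T}\big|\|Ax\|-\|x\|\big|\le CK\big[w(T)+u\operatorname{rad}(T)\big].
$$

*Here $C$ is an absolute constant.*

The statement in [PV] is the same, with $3e^{-u^2}$ in place of $2e^{-u^2}$.

### Previous proofs

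The general strategy comes from Schechtman [S] and Liaw, Mehrabian, Plan and Vershynin [LMPV]. One shows that $\|Ax\|-\|x\|$ has subgaussian increments, and then applies the comparison inequality that follows from Talagrand's majorizing measure theorem [T]. In [PV], the increment bound takes five stages:

1. Decoupling gives a recursive inequality for the moment generating function of $\|Ax\|^2-1$, for unit $x$. It is solved first for positive and then for negative parameters.
2. This is converted to a Bernstein-type tail, and then to a subgaussian tail for $\|Ax\|-1$.
3. A second decoupling argument treats $\|Ax\|^2-\|Ay\|^2$ for unit $x,y$.
4. The squares are removed by treating small and large deviations separately, with an exceptional event on which $\|Ax\|$ is small.
5. A projection argument extends the bound from the sphere to $\mathbb R^n$.

Diao, Hu, Ulyanov and Wang [DHUW] extend the theorem to $\psi_\alpha$ columns, by a method they present as more straightforward in the subgaussian case too. They also begin with a single vector, which they treat by decoupling and a recursion over dyadic moments. They then pass to increments and apply generic chaining. Their bound involves Talagrand's functional $\gamma_\alpha$, so the majorizing measure theorem is again needed to recover the Gaussian width.

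### What is new

The main contribution is the proof of the increment bound in Section 2, which replaces all five stages. The idea is to divide the bilinear error $\langle Av,Ah\rangle-\langle v,h\rangle$ by the *random* norm $\|Av\|+\|v\|$ before estimating it. The quotient is subgaussian, and an algebraic identity turns this into the increment bound for all pairs $x,y$ at once. There is no recursion, mixed tail, splitting into deviation regimes, or reduction to the sphere.

A reader who accepts Talagrand's comparison inequality, as the earlier proofs do, can stop after Section 3. Section 4 proves that inequality directly, building on an idea of Zadik [Z]. Section 5 records a by-product for columns that are not normalized.

### Tools

We use the convention $0/0=0$ and two textbook facts. First, $\|\cdot\|_{\psi_2}$ is a norm. Second, independent centered random variables satisfy $\|\sum_i\xi_i\|_{\psi_2}\le C_0(\sum_i\|\xi_i\|_{\psi_2}^2)^{1/2}$ for an absolute constant $C_0$ [V, Proposition 2.6.1]. With $\kappa=C_0K$, the second fact gives

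$$
\mathbb E\exp\big(\langle\theta,Ah\rangle^2/\kappa^2\big)\le2
\qquad\text{for all fixed }\theta,h\text{ with }\|\theta\|\le1,\ \|h\|\le1.
\tag{1}
$$

## 2. Subgaussian increments

Define

$$
Z_x=\|Ax\|-\|x\|,\qquad
N(x)=\|Ax\|+\|x\|,\qquad
B(v,h)=\langle Av,Ah\rangle-\langle v,h\rangle .
$$

Then $N$ is a norm, $B$ is a symmetric bilinear form, and $B(x,x)=N(x)Z_x$.

**Lemma 1.** *For all $v,h\in\mathbb R^n$,*

$$
\left\|\frac{B(v,h)}{N(v)}\right\|_{\psi_2}\le2\kappa\|h\|.
$$

*In particular, taking $v=h$, we have $\|Z_h\|_{\psi_2}\le2\kappa\|h\|$.*

*Proof.* We may assume $\|h\|=1$. For $I\subset\{1,\dots,n\}$, let $v_I$ be $v$ with its coordinates outside $I$ set to zero, and put

$$
\xi_I=\left\langle\frac{Av_I}{\|Av_I\|},\,Ah_{I^c}\right\rangle .
$$

The two vectors depend on disjoint sets of columns. Conditioning on the first and using (1) gives $\mathbb E\exp(\xi_I^2/\kappa^2)\le2$.

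Let $\mathbb E_I$ denote the average over all $2^n$ subsets $I$. Since the columns are unit vectors,

$$
B(v,h)=\sum_{i\ne j}v_ih_j\langle A_i,A_j\rangle
=4\,\mathbb E_I\langle Av_I,Ah_{I^c}\rangle
=4\,\mathbb E_I\big[\|Av_I\|\,\xi_I\big]
$$

and

$$
4\,\mathbb E_I\|Av_I\|^2
=2\|v\|^2+\sum_{i\ne j}v_iv_j\langle A_i,A_j\rangle
=\|Av\|^2+\|v\|^2\le N(v)^2 .
$$

By Cauchy–Schwarz, $B(v,h)^2\le4N(v)^2\,\mathbb E_I\xi_I^2$. Jensen's inequality now gives

$$
\mathbb E\exp\left(\frac{B(v,h)^2}{4\kappa^2N(v)^2}\right)
\le\mathbb E_I\,\mathbb E\exp(\xi_I^2/\kappa^2)\le2. \qquad\blacksquare
$$

Averaging over $I$ is the classical device behind decoupling inequalities; see [V, Section 6.1]. We use it here for each fixed realization of $A$, which is what allows us to divide by $N(v)$.

**Lemma 2.** *For all $x,y\in\mathbb R^n$, we have $\|Z_x-Z_y\|_{\psi_2}\le10\kappa\|x-y\|$.*

*Proof.* Let $x\neq y$, and put $v=x+y$, $h=x-y$ and $S=N(x)+N(y)$. We have

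$$
B(v,h)=B(x,x)-B(y,y)=N(x)Z_x-N(y)Z_y,
$$

so the product rule for differences gives

$$
S\,(Z_x-Z_y)=2B(v,h)-\big(N(x)-N(y)\big)(Z_x+Z_y).
$$

By the triangle inequality, $|N(x)-N(y)|\le N(h)\le|Z_h|+2\|h\|$. Also, $S$ is at least each of $N(v)$, $|Z_x+Z_y|$ and $\|x\|+\|y\|$. Dividing by $S$ and using these three lower bounds in turn, we get

$$
|Z_x-Z_y|\le\frac{2|B(v,h)|}{N(v)}+|Z_h|+2\|h\|\,\frac{|Z_x+Z_y|}{\|x\|+\|y\|}.
$$

By Lemma 1, the three terms have $\psi_2$ norms at most $4\kappa\|h\|$, $2\kappa\|h\|$ and $4\kappa\|h\|$. $\qquad\blacksquare$

## 3. Proof of the theorem

We use Talagrand's comparison inequality in the following form. Apart from the values of the constants, it is standard; see [T] and [V, Section 8.6]. It is proved in Section 4.

**Comparison inequality.** *Let $T\subset\mathbb R^n$ be nonempty and bounded, and let $L>0$. Let $(Z_x)_{x\in T\cup\{0\}}$ be any random process with continuous paths such that $Z_0=0$ and $\|Z_x-Z_y\|_{\psi_2}\le L\|x-y\|$ for all $x,y$. Then for every $u>0$, with probability at least $1-2e^{-u^2}$,*

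$$
\sup_{x\in T}|Z_x|\le L\big[16\,w(T)+3u\operatorname{rad}(T)\big].
\tag{2}
$$

*Proof of the theorem.* If $T$ is unbounded, then $w(T)=\gamma(T)=\infty$ and there is nothing to prove. The tail bound is also trivial for $u=0$.

Otherwise, Lemma 2 gives (2) for $Z_x=\|Ax\|-\|x\|$ with $L=10C_0K$. This is the required tail bound. Integrating it over $u$ gives

$$
\mathbb E\sup_{x\in T}|Z_x|
\le L\big[16\,w(T)+3\sqrt\pi\operatorname{rad}(T)\big]
\le23L\,\gamma(T).
$$

The last step uses $w(T)\le\gamma(T)$ and $\sqrt{2/\pi}\,\|x\|=\mathbb E|\langle g,x\rangle|\le\gamma(T)$ for $x\in T$. Both assertions therefore hold with $C=230C_0$. $\qquad\blacksquare$

## 4. A direct proof of the comparison inequality

Let $g_1,g_2,\dots$ be independent standard Gaussian vectors in $\mathbb R^n$, independent of $Z$. Write $\mathbb E_g$ for the expectation over these vectors only.

We need one fact about Gaussian shifts. Let $F$ be bounded and measurable, and let each $a_j\in\mathbb R^n$ be a bounded measurable function of $g_1,\dots,g_{j-1}$. Then

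$$
\mathbb E_gF(g_1+a_1,\dots,g_k+a_k)
\le\log\mathbb E_ge^{F(g_1,\dots,g_k)}+\frac12\sum_{j=1}^k\mathbb E_g\|a_j\|^2 .
\tag{3}
$$

Indeed, translating the variables $g_k,\dots,g_1$ in turn shows that

$$
\mathbb E_g\exp\Big(F(g_1+a_1,\dots,g_k+a_k)-\sum_{j=1}^k\big(\langle a_j,g_j\rangle+\tfrac12\|a_j\|^2\big)\Big)
=\mathbb E_ge^{F(g_1,\dots,g_k)}.
$$

Since $\mathbb E_g\langle a_j,g_j\rangle=0$, Jensen's inequality gives (3).

**Setup.** By scaling, assume $L=1$. It suffices to treat finite $T$: the general case follows by continuity of paths, using increasing finite subsets with dense union. We may also assume $R=\operatorname{rad}(T)>0$. Put

$$
s_0=\frac{u}{2R},\qquad s_k=2^ks_0 .
$$

Let $P:\mathbb R^n\to T$ be the nearest-point map, with ties broken by a fixed ordering of $T$. Fix $x\in T$ and define two sequences by $X_0=Y_0=0$ and

$$
X_k=P\big(x+g_k/s_k\big),\qquad Y_k=P\big(Y_{k-1}+g_k/s_k\big)\qquad(k\ge1).
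$$

The first sequence approaches $x$, while the second does not depend on $x$. Set

$$
d_k=\mathbb E_g\|X_k-x\|^2,\qquad \Sigma=\sum_{k\ge0}s_kd_k .
$$

**Step 1: the Gaussian width controls $\Sigma$.** For $s>0$, let

$$
\varphi(s)=\mathbb E\max_{t\in T}\Big(\langle g,t-x\rangle-\frac s2\|t-x\|^2\Big).
$$

Taking $t=x$ shows that $\varphi\ge0$. Dropping the quadratic term shows that $\varphi\le w(T)$.

For $g=g_k$ and $s=s_k$, completing the square shows that the maximum is attained at $t=X_k$. Using this same point with $s=s_{k-1}=s_k/2$ gives

$$
\varphi(s_{k-1})\ge\varphi(s_k)+\tfrac14s_kd_k .
$$

Summing over $k\ge1$ and using $d_0\le R^2$, we obtain

$$
\Sigma\le4w(T)+s_0R^2.
\tag{4}
$$

In particular $d_k\to0$. Since $T$ is finite, $\mathbb E_gZ_{X_k}\to Z_x$ for every realization of $Z$.

**Step 2: compare the two sequences.** Put $r(p,q)=(Z_p-Z_q)^2/\|p-q\|^2$, so that $\mathbb Ee^{r(p,q)}\le2$ by hypothesis. Define

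$$
W_k=\mathbb E_g\,e^{r(Y_k,Y_{k-1})},\qquad W=\sum_{k\ge1}2^{-k}W_k .
$$

The random variable $W$ depends on $Z$ but not on $x$, and $\mathbb EW\le2$.

Take $a_j=s_j(x-X_{j-1})$. Then $X_{j-1}+(g_j+a_j)/s_j=x+g_j/s_j$. By induction, replacing every $g_j$ by $g_j+a_j$ turns the sequence $(Y_k)$ into $(X_k)$. With $Z$ fixed, apply (3) to $F=r(Y_k,Y_{k-1})$, viewed as a function of $g_1,\dots,g_k$. This gives

$$
\mathbb E_g\,r(X_k,X_{k-1})\le\log W_k+\frac12\sum_{j=1}^ks_j^2d_{j-1}.
\tag{5}
$$

**Step 3: sum the increments.** By the arithmetic–geometric mean inequality,

$$
|Z_p-Z_q|\le\frac{s_k}{2}\|p-q\|^2+\frac{r(p,q)}{2s_k}.
$$

Also $\mathbb E_g\|X_k-X_{k-1}\|^2\le2(d_k+d_{k-1})$. Telescoping from $Z_{X_0}=0$ and using (5), we get

$$
\begin{aligned}
|Z_x|&\le\sum_{k\ge1}\mathbb E_g|Z_{X_k}-Z_{X_{k-1}}|\\
&\le\sum_{k\ge1}s_k(d_k+d_{k-1})
+\sum_{k\ge1}\frac1{4s_k}\sum_{j=1}^ks_j^2d_{j-1}
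+\sum_{k\ge1}\frac{\log W_k}{2s_k}.
\end{aligned}
$$

The first sum is at most $3\Sigma$. The second equals $\Sigma$, because $\sum_{k\ge j}1/s_k=2/s_j$. The third is at most $(\log W)/(2s_0)$, by concavity of the logarithm. By (4) and the choice of $s_0$,

$$
|Z_x|\le16\,w(T)+2uR+\frac Ru\log W .
$$

This holds for every $x\in T$, and the right side does not depend on $x$. By Markov's inequality, $\log W\le u^2$ with probability at least $1-2e^{-u^2}$. This proves (2). $\qquad\blacksquare$

*Credit.* Step 1 is a dyadic, one-sided form of Zadik's width–MLE area identity [Z], where a closely related identity of Pathak and Zhivotovskiy is also credited. Inequality (3) is the easy half of the Boué–Dupuis formula [BD], in discrete time. Combining change of measure with chaining appears in Audibert and Bousquet [AB], and Liu [L] developed an information-theoretic approach to the comparison inequality. The auxiliary sequence $(Y_k)$ lets us avoid the I-MMSE formula, rate-distortion function and minimax argument used in [Z].

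## 5. A by-product: columns of arbitrary length

Lemma 1 uses the normalization of the columns only to identify the diagonal of $A^{\mathsf T}A$. This has the following consequence.

**Corollary.** *Let $A$ have independent mean-zero columns with $\|A_i\|_{\psi_2}\le K$, and let $D=\operatorname{diag}(\|A_1\|,\dots,\|A_n\|)$. Let $T$ be nonempty and bounded, let $u>0$, and put $\Gamma=4\kappa[16\,w(T)+3u\operatorname{rad}(T)]$. Then with probability at least $1-2e^{-u^2}$,*

$$
\sup_{x\in T}\big|\|Ax\|^2-\|Dx\|^2\big|\le2\Gamma\sup_{x\in T}\|Dx\|+\Gamma^2 .
$$

*Proof.* Redefine $N(v)=\|Av\|+\|Dv\|$ and $B(v,h)=\langle Av,Ah\rangle-\langle Dv,Dh\rangle$. The proof of Lemma 1, with $\|Dv\|$ in place of $\|v\|$, still gives $\|B(v,h)/N(v)\|_{\psi_2}\le2\kappa\|h\|$.

Put $\alpha=\sup_{x\in T}\|Ax\|$ and $\rho=\sup_{x\in T}\|Dx\|$. For $x,y\in T\cup\{0\}$ we have $N(x+y)\le2(\alpha+\rho)$, so

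$$
\frac{|B(x,x)-B(y,y)|}{\alpha+\rho}\le\frac{2|B(x+y,x-y)|}{N(x+y)}.
$$

Hence (2) applies to the process $B(x,x)/(\alpha+\rho)$ with $L=4\kappa$. With the stated probability, $\sup_{x\in T}|B(x,x)|\le\Gamma(\alpha+\rho)$. On this event $\alpha^2-\rho^2\le\Gamma(\alpha+\rho)$, so $\alpha\le\rho+\Gamma$, and the claim follows. $\qquad\blacksquare$

The conjecture at the end of [PV] asks for a bound on the unsquared difference $\|Ax\|-\|Dx\|$. The corollary is a weaker, squared analogue and does not settle that conjecture.
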